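\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\title{An elementary proof of the absorption theorem for permutation actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Exl}[Thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Fh}{\mathcal{F}}
\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ann}{\mathrm{Ann}}

\begin{document}

\begin{abstract}
Hirshberg and Winter showed that crossed products by permutation actions inherit absorption of the known strongly self-absorbing $C^*$-algebras, as well as approximate divisibility. We give a short proof by direct constructions with symmetric tensors. We also show that one special case of their statement, concerning approximate divisibility of non-unital algebras, has to be excluded.
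\end{abstract}

\maketitle

\section{Introduction}

Following \cite{TW1}, a separable unital $C^*$-algebra $\D\neq\C$ is called \emph{strongly self-absorbing} when some isomorphism $\D\to\D\otimes\D$ is approximately unitarily equivalent to $d\mapsto d\otimes 1$. By the \emph{known} examples we mean the Jiang--Su algebra $\Zh$, the Cuntz algebras $\OO_2$ and $\OO_\infty$, and the algebras $U$ and $\OO_\infty\otimes U$ with $U$ a UHF algebra of infinite type. An algebra $\A$ with $\A\otimes\D\cong\A$ is called \emph{$\D$-absorbing}.

For separable $\A$, absorption is detected by the central sequence algebra
$$
\Ch(\A)=\M(\A)_\infty\cap\A',\qquad \M(\A)_\infty=\ell^\infty(\N,\M(\A))/c_0(\N,\M(\A)).
$$
As in \cite{HW}, we call $\A$ \emph{approximately divisible} if there is a unital homomorphism $M_2\oplus M_3\to\Ch(\A)$. For unital $\A$ this is the notion introduced in \cite{BKR}.

A crossed product by a finite group may lose $\D$-absorption. Hirshberg and Winter \cite{HW} showed that this does not happen for permutation actions. An action of $G$ on $\{1,\dots,n\}$ gives an action on $\A^{\otimes n}$ in which $g$ moves the $i$-th factor to position $g(i)$; any $G$-invariant $C^*$-norm is allowed. An action of $G$ on $\A$ induces one on $\Ch(\A)$. We prove the following.

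\begin{Thm}\label{main}
Let $G$ be a finite group acting on $\{1,\dots,n\}$, and let $\A$ be a separable $C^*$-algebra. In {\rm(1)} and {\rm(2)}, assume that $\alpha$ is an action of $G$ on $\A$ and that $\psi:\D^{\otimes n}\to\Ch(\A)$ is a unital equivariant homomorphism.
\begin{enumerate}
\item If $\D$ is a known strongly self-absorbing $C^*$-algebra, then $\A\rtimes_\alpha G$ is $\D$-absorbing.
\item If $\D$ is a finite direct sum of matrix algebras, none of them $\C$, then $\A\rtimes_\alpha G$ is approximately divisible, except possibly when $\A$ is non-unital, $n=2$, and $M_2$ is a summand of $\D$.
\item If $\A$ absorbs a known strongly self-absorbing $C^*$-algebra, or is approximately divisible, then the same holds for $\A^{\otimes n}\rtimes G$.
\end{enumerate}
\end{Thm}

This is \cite[Theorem 1.1]{HW}, apart from the exception in (2). Without that exception the statement is false (Example \ref{example}).

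As in \cite{HW}, the task is to map suitable algebras unitally into the algebra of symmetric tensors $S^n(\D)=(\D^{\otimes n})^{S_n}$. The original proof uses the characters of $S_n$ for UHF algebras, and a further analysis of $(M_p\oplus M_q)^{\otimes n}$ for approximate divisibility. For $\Zh$ it uses the absorption theorem for $C(X)$-algebras from \cite{HRW}, and for the Cuntz algebras it quotes results of Izumi and of Kishimoto and Kumjian on group actions. Kranz and Nishikawa \cite{KN} later reproved the UHF case by a computation in the representation ring. The case of $\Zh$ can now also be approached through the theorem of Dadarlat and Toms on infinite tensor powers \cite{DT}, or through general theorems on equivariant $\Zh$-stability \cite{MS,Ga}. All of these are substantial results.

We use none of them. Since $x\mapsto x^{\otimes n}$ is a multiplicative map from $\D$ to $S^n(\D)$, a single determinant settles both the UHF case and the finite dimensional case. Tensor powers of isometries settle $\OO_\infty$, and with inclusion--exclusion also $\OO_2$. For $\Zh$ we write down a homomorphism from one dimension drop algebra into the symmetric power of another.

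The reduction to $S^n(\D)$, the passage to tensor powers of $\D$ in (2), and the use of dimension drop algebras over a simplex come from \cite{HW}. Our interpolation between commuting copies of a matrix algebra is the device of Winter \cite[Proposition 2.2 and Lemma 2.3]{Wi}. The determinant argument for the Weyl relation and the polarization identity are classical. Like \cite{HW}, we treat the known algebras one at a time.

Sections 2 and 3 contain the whole proof, except for approximate divisibility of non-unital algebras. There the original argument has a gap, because \cite[Lemma 3.3]{HW} fails without a unit. Section 4 supplies the missing step and the counterexample.

\section{Preliminaries}

Homomorphisms between unital $C^*$-algebras are unital $*$-homomorphisms throughout. We write
$$
Z_{p,q}=\{f\in C([0,1],M_p\otimes M_q)\mid f(0)\in M_p\otimes 1,\ f(1)\in 1\otimes M_q\}.
$$
The proof of Theorem \ref{main} quotes three standard results, none of which involves a group action.

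\begin{Thm}[{\cite[Theorem 7.2.2]{R1}, \cite[Proposition 2.2]{TW2}}]\label{criterion}
Let $\D$ be a known strongly self-absorbing $C^*$-algebra, and let $\D_1\subseteq\D_2\subseteq\cdots$ be nuclear unital subalgebras with dense union. A separable $C^*$-algebra $\B$ is $\D$-absorbing if and only if each $\D_i$ admits a homomorphism to $\Ch(\B)$.
\end{Thm}

\begin{Thm}[{\cite[Proposition 2.5]{JS}, \cite[Proposition 2.2]{R2}}]\label{JiangSu}
$\Zh$ is the closure of an increasing union of unital subalgebras of the form $Z_{p,q}$ with $p,q$ coprime. Every $Z_{p,q}$ with $p,q$ coprime embeds unitally in $\Zh$.
\end{Thm}

\begin{Thm}[{\cite[Proposition 4.2.3]{R1}}]\label{Cuntz}
If a unital $C^*$-algebra contains two isometries with orthogonal ranges, and $[1]=0$ in its $K_0$-group, then it contains $\OO_2$ unitally.
\end{Thm}

\begin{Rmk}\label{reduction}
Let $\B=\A\rtimes_\alpha G$, with canonical unitaries $u_g$. Then $\M(\A)\subseteq\M(\B)$ unitally. An element of the fixed point algebra $\Ch(\A)^G$ commutes with $\A$ and with every $u_g$, so $\Ch(\A)^G\subseteq\Ch(\B)$. In particular, the map $\psi$ of Theorem \ref{main} sends $S^n(\D)$ into $\Ch(\B)$.
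\end{Rmk}

The following quotient, in the spirit of \cite{Ki}, is needed only for approximate divisibility:
$$
\Fh(\A)=\Ch(\A)/\Ann(\A),\qquad \Ann(\A)=\{x\in\Ch(\A)\mid x\A=0\}.
$$
If $\A$ is unital, then $\Fh(\A)=\Ch(\A)$.

\begin{Rmk}\label{powers}
The $n$ canonical homomorphisms $\M(\A)\to\M(\A^{\otimes n})$ have commuting ranges and are permuted by $G$. Testing on elementary tensors shows that they carry $\Ch(\A)$ into $\Ch(\A^{\otimes n})$ and $\Ann(\A)$ into $\Ann(\A^{\otimes n})$. So for nuclear $\D$, a homomorphism $\varphi:\D\to\Ch(\A)$ gives an equivariant homomorphism $\varphi^{\otimes n}:\D^{\otimes n}\to\Ch(\A^{\otimes n})$, and likewise with $\Fh$ in place of $\Ch$.
\end{Rmk}

\begin{Lemma}\label{reindex}
Let $G$ act on a separable $C^*$-algebra $\A$ and on finite dimensional $C^*$-algebras $W,W'$. Let $\varphi:W\to\Fh(\A)$ and $\varphi':W'\to\Fh(\A)$ be equivariant homomorphisms. After passing to a subsequence in $\varphi'$, their ranges commute. Hence $\varphi$ extends to an equivariant homomorphism $W\otimes W'\to\Fh(\A)$.
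\end{Lemma}

\begin{proof}
Represent $\varphi,\varphi'$ by bounded sequences of linear maps $\varphi_k,\varphi'_k$ into $\M(\A)$. Any subsequence of $(\varphi'_k)$ again represents an equivariant homomorphism. For $y\in W'$, $c\in\M(\A)$ and $a\in\A$,
$$
[\varphi'_k(y),c]\,a=[\varphi'_k(y),ca]-c\,[\varphi'_k(y),a]\longrightarrow 0.
$$
Choose $k_1<k_2<\cdots$ so that $\|[\varphi'_{k_l}(y),\varphi_l(x)]\,a\|<1/l$ for $x,y$ in fixed bases of $W,W'$, and for $a$ among the first $l$ terms of a dense sequence in $\A$.
\end{proof}

\section{Proof of the main theorem}

\begin{Lemma}\label{det}
Let $F=M_{m_1}\oplus\cdots\oplus M_{m_r}$, and let $M_d$ be a simple summand of $S^n(F)$. Then $nd\geq\min_j m_j$. If $F=M_m$, then $m$ divides $nd$.
\end{Lemma}

\begin{proof}
In $M_m$, the scalar $e^{2\pi i/m}$ is the commutator of two unitaries: the diagonal matrix of $m$-th roots of unity and the cyclic shift. Hence $z=\bigoplus_j e^{2\pi i/m_j}1_{m_j}$ equals $uvu^*v^*$ for some unitaries $u,v\in F$. Then $z^{\otimes n}$ is the commutator of $u^{\otimes n},v^{\otimes n}\in S^n(F)$. It is central, so its component in $M_d$ is a scalar $e^{2\pi is}$, where $s$ is a sum of $n$ terms of the form $1/m_j$. A commutator has determinant $1$, so $ds$ is a positive integer. Both claims follow.
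\end{proof}

\begin{Cor}\label{matrix}
For all $k,n\geq 1$ there is a homomorphism $M_k\to S^n(M_{k^n})$.
\end{Cor}

\begin{proof}
For each summand $M_d$ we have $k^n\mid nd$. A prime with exponent $a\geq1$ in $k$ has exponent at most $n-1$ in $n$, hence at least $na-(n-1)\geq a$ in $d$. So $k\mid d$.
\end{proof}

\begin{Lemma}\label{infinite}
There are homomorphisms $\OO_\infty\to S^n(\OO_\infty)$ and $\OO_2\to S^n(\OO_2)$.
\end{Lemma}

\begin{proof}
If $s_1,s_2,\dots$ are isometries with orthogonal ranges, then so are $s_1^{\otimes n},s_2^{\otimes n},\dots$. This gives the first map. By Theorem \ref{Cuntz}, it also reduces the second to showing that $[1]=0$ in $K_0(S^n(\OO_2))$.

Take orthogonal projections $e_0,\dots,e_n\in\OO_2$, each equivalent to $1$. For $I\subseteq\{0,\dots,n\}$ put $e_I=\sum_{i\in I}e_i$. Then
$$
\sum_{I}(-1)^{|I|}e_I^{\otimes n}=0.
$$
Indeed, each $e_{i_1}\otimes\cdots\otimes e_{i_n}$ omits some index, so it occurs for equally many even and odd sets $I$. The projections $e_I^{\otimes n}$ generate a finite dimensional commutative subalgebra of $S^n(\OO_2)$, so the same relation holds between their $K_0$-classes. For $I\neq\emptyset$ we have $e_I=vv^*$ with $v$ an isometry, and $v^{\otimes n}$ shows that $[e_I^{\otimes n}]=[1]$. Thus $0=\sum_{I\neq\emptyset}(-1)^{|I|}[1]=-[1]$.
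\end{proof}

For $\Zh$, the idea is to sort the coordinates of a point of $[0,1]^n$. Wherever there is a gap after the $j$-th smallest coordinate, we may use a symmetric copy of $M_p$ in the first $j$ tensor factors.

\begin{Lemma}\label{drop}
Let $P=p^{1+2+\cdots+n}$ and $Q=q^n$. There is a homomorphism $Z_{p,q}\to S^n(Z_{P,Q})$.
\end{Lemma}

\begin{proof}
The algebra $Z_{P,Q}^{\otimes n}$ consists of the continuous functions $h:[0,1]^n\to M_P^{\otimes n}\otimes M_Q^{\otimes n}$ such that
$$
h(t)\in\bigotimes_{i:\,t_i<1}M_P\ \otimes\bigotimes_{i:\,t_i>0}M_Q ,
$$
with $1$ in the omitted factors. Call an element \emph{admissible at $t$} if it lies in this subalgebra and is fixed by the stabilizer of $t$ in $S_n$. These elements form a unital $C^*$-algebra. Every $S_n$-orbit meets the closed set
$$
\Delta=\{t\in[0,1]^n\mid t_1\leq\cdots\leq t_n\}
$$
exactly once. So a continuous function $h$ on $\Delta$ with admissible values extends, by $h(gt)=g\cdot h(t)$, to a unique element of $S^n(Z_{P,Q})$. We therefore work on $\Delta$, and put $t_0=0$, $t_{n+1}=1$.

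Write $M_P=M_p\otimes M_{p^2}\otimes\cdots\otimes M_{p^n}$. Applying Corollary \ref{matrix} to the factor $M_{p^j}$ in the first $j$ copies of $M_P$, and also to $M_Q$, we get homomorphisms with mutually commuting ranges
$$
\iota_j:M_p\to S^j(M_P)\otimes1^{\otimes(n-j)}\quad(1\leq j\leq n),\qquad \kappa:M_q\to S^n(M_Q).
$$
If $t_j<t_{j+1}$, then $\iota_j(M_p)$ is admissible at $t$, because $t_1,\dots,t_j<1$ and the stabilizer of $t$ preserves $\{1,\dots,j\}$. If $t_0<t_1$, then $\kappa(M_q)$ is admissible at $t$, because all coordinates are positive. We measure these gaps by the continuous functions
$$
\mu_j(t)=\frac{t_{j+1}-t_j}{\max_{0\leq l\leq n}(t_{l+1}-t_l)}\in[0,1]\qquad(0\leq j\leq n).
$$
At each point, at least one of them equals $1$.

Join $1$ to the flip by a path of unitaries in $M_p\otimes M_p$. This gives a continuous path of homomorphisms $\gamma_s:M_p\to M_p\otimes M_p$ with $\gamma_0(a)=a\otimes1$ and $\gamma_1(a)=1\otimes a$. For homomorphisms with commuting ranges, write $(\theta\cdot\iota)(a\otimes b)=\theta(a)\iota(b)$. Define recursively
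$$
\theta_{1,t}=\iota_1,\qquad \theta_{j,t}=(\theta_{j-1,t}\cdot\iota_j)\circ\gamma_{\mu_j(t)}\quad(2\leq j\leq n).
$$
By induction, $\theta_{j,t}$ is a homomorphism from $M_p$ into the algebra generated by the ranges of $\iota_1,\dots,\iota_j$, and it depends continuously on $t$. Suppose that $\mu_j(t)=1$ for some $j\geq1$. Then $\theta_{j,t}=\iota_j$ has admissible range. Each later step $l$ either changes nothing, if $\mu_l(t)=0$, or brings in an $\iota_l$ with admissible range. So $\theta_{n,t}(M_p)$ is admissible at $t$ whenever $\mu_0(t)<1$.

Now set
$$
\Phi(f)(t)=(\theta_{n,t}\cdot\kappa)\bigl(f(\mu_0(t))\bigr)\qquad(f\in Z_{p,q},\ t\in\Delta).
$$
If $0<\mu_0(t)<1$, both ranges are admissible. If $\mu_0(t)=0$, the value lies in $\theta_{n,t}(M_p)$, and if $\mu_0(t)=1$, it lies in $\kappa(M_q)$. In each case it is admissible, so $\Phi$ is the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, apart from non-unital approximate divisibility]
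(1) By Theorem \ref{criterion} and Remark \ref{reduction}, it suffices to exhaust $\D$ by an increasing sequence of nuclear unital subalgebras which admit homomorphisms to $S^n(\D)$. For $\OO_2$ and $\OO_\infty$ this is Lemma \ref{infinite}. A UHF algebra $U$ of infinite type which contains $M_k$ unitally also contains $M_{k^n}$ unitally, so Corollary \ref{matrix} gives $M_k\to S^n(U)$. Tensoring, we get
$$
\OO_\infty\otimes M_k\to S^n(\OO_\infty)\otimes S^n(U)\subseteq S^n(\OO_\infty\otimes U).
$$
Finally, if $p,q$ are coprime then so are $P,Q$. Hence Lemma \ref{drop} and Theorem \ref{JiangSu} give $Z_{p,q}\to S^n(Z_{P,Q})\subseteq S^n(\Zh)$.

(2) Repeated use of Lemma \ref{reindex} gives, for every $m$, an equivariant homomorphism from $(\D^{\otimes n})^{\otimes m}=(\D^{\otimes m})^{\otimes n}$ to $\Fh(\A)$. By Lemma \ref{det}, all summands of $S^n(\D^{\otimes m})$ have size at least $2^m/n$. Given $N$, every large integer is a sum of $N$'s and $(N+1)$'s. So for large $m$ we obtain homomorphisms
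\begin{equation}\label{large}
M_N\oplus M_{N+1}\to S^n(\D^{\otimes m})\to\Fh(\A)^G.
\end{equation}
If $\A$ is unital, take $N=2$ and apply Remark \ref{reduction}.

(3) We have a homomorphism $\D\to\Ch(\A)$, where $\D$ is the absorbed algebra (Theorem \ref{criterion}) or $M_2\oplus M_3$. By Remark \ref{powers}, we may apply (1) or (2) to $\A^{\otimes n}$.
\end{proof}

\section{Approximate divisibility without a unit}

Central sequences of $\A$ need not asymptotically commute with multipliers in norm. This is why \eqref{large} takes values only in the quotient $\Fh(\A)$, and it leaves us with a lifting problem. Put $T=M_2\oplus M_3$. A homomorphism $T\to M_d$ is determined up to unitary equivalence by its \emph{type} $(a,b)$, the multiplicities of the two summands; here $d=2a+3b$.

\begin{Lemma}\label{lift}
Let $\Psi:W\to\Fh(\A)$ be an equivariant homomorphism with $W$ finite dimensional. Suppose that homomorphisms $\theta_0:T\to W$ and $\theta:T\to W^G$ are unitarily equivalent in $W\rtimes G$, and that $\Psi\theta_0$ lifts to a homomorphism into $\Ch(\A)$. Then $\B=\A\rtimes G$ is approximately divisible.
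\end{Lemma}

\begin{proof}
The implementing unitary is an exponential, so its image in $\Fh(\A)\rtimes G$ lifts to a unitary in $\Ch(\A)\rtimes G$. Conjugating the lift of $\Psi\theta_0$ gives a homomorphism $T\to\Ch(\A)\rtimes G$ which lifts $\Psi\theta$. Its values have the form $c+\sum_g z_gu_g$, where $z_g\in\Ann(\A)$, and $c\in\Ch(\A)$ is $G$-invariant modulo $\Ann(\A)$. In $\M(\B)_\infty$ such elements commute with $\B$, since $\Ann(\A)$ annihilates $\B$ on both sides.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
(2) If all summands of $\D$ have size greater than $n$, then Lemma \ref{det} gives $T\to S^n(\D)$, and Remark \ref{reduction} applies. This leaves $n\geq3$. Then each summand $M_d$ of $\D^{\otimes n}$ has $d\geq8$. For each such size fix $a,b\geq1$ with $d=2a+3b$, and let $\theta_0:T\to\D^{\otimes n}$ have these types. Let $N$ be a common multiple of the numbers $d^2$. By \eqref{large} and Lemma \ref{reindex}, the map induced by $\psi$ extends to an equivariant homomorphism
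$$
W=\D^{\otimes n}\otimes(M_N\oplus M_{N+1})\to\Fh(\A),
$$
with $G$ acting trivially on the second factor.

For a summand $M_d$, put $L=N/d$ and $e=e_{11}\otimes\cdots\otimes e_{11}\in M_d$. Define $\theta$ to be $1\otimes\theta_1$ in $M_d\otimes M_N$, and $(1-e)\otimes\theta_2+e\otimes\theta_3$ in $M_d\otimes M_{N+1}$. Here $\theta_1,\theta_2,\theta_3$ depend only on $d$ and have types
$$
(La,\,Lb),\qquad(La-1,\,Lb+1),\qquad(La+a+d-1,\ Lb+b-d+1).
$$
Then $\theta$ is $G$-invariant. Its types are $N(a,b)$ and $(N+1)(a,b)$, which are those of $\theta_0\otimes1$. So Lemma \ref{lift} applies.

(3) By (2) and Remarks \ref{reduction} and \ref{powers}, we may assume that $n=2$ and that $G$ acts non-trivially. Lemma \ref{reindex} gives homomorphisms $\varphi_1,\varphi_2:T\to\Ch(\A)$ which commute modulo $\Ann(\A)$. Hence we get an equivariant homomorphism $W=(T\otimes T)^{\otimes2}\to\Fh(\A^{\otimes2})$. Its restriction to $(T\otimes1)\otimes(1\otimes T)$ lifts to $\varphi_1\otimes\varphi_2$. Let $\theta_0$ map $T$ into this subalgebra, factoring through $M_2$ in the summand $M_2\otimes M_2$, and through $M_3$ in the other three.

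The flip-invariant summands of $W$ are of the form $M_m^{\otimes2}$ with $m=4,6,9$. There $\theta_0$ factors through $M_2$ if $m=4$, and through $M_3$ otherwise. Lemma \ref{det} provides an invariant $\theta$ of the same type. The other summands form pairs $M_d\oplus M_d$ interchanged by the flip. Each pair is the diagonal of a copy of $M_{2d}$ in $W\rtimes G$, so only the sum of the two types matters. For $\theta_0$, either the two types agree, or they are $(d/2,0)$ and $(0,d/3)$ with $12\mid d$. In both cases their average is integral. Let $\theta$ have this average type in one member of the pair, and define it in the other by the flip. Again Lemma \ref{lift} applies.
\end{proof}

We finish by showing that the exception in (2) is needed. Nothing above depends on this example.

\begin{Exl}\label{example}
Let $G=\Z/2$ interchange $1$ and $2$. Let $E_1,E_2,\dots$ be copies of the equivariant quotient $E=M_2^{\otimes2}\oplus M_3^{\otimes2}=M_4\oplus M_9$ of $T^{\otimes2}$. Using full unital free products, put
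$$
C_k=(E_1*\cdots*E_k)\otimes E_{k+1}\otimes E_{k+2}\otimes\cdots.
$$
There are canonical equivariant surjections $C_{k+1}\to C_k$. Let $\A_0$ consist of the sequences $f_k\in C([0,1],C_k)$ such that $\|f_k\|\to0$ and $f_{k+1}(0)$ maps to $f_k(1)$. Let $\A=\A_0\otimes C([-1,1])$, where $G$ acts on $[-1,1]$ by reflection. Constant functions give equivariant homomorphisms $E_i\to\M(\A)$, which asymptotically commute with $\A$ as $i\to\infty$. So there is an equivariant homomorphism $T^{\otimes2}\to\Ch(\A)$. \emph{However, $\B=\A\rtimes G$ is not approximately divisible.}
\end{Exl}

\begin{proof}
Otherwise, since $T$ is semiprojective, there is an asymptotically central sequence of homomorphisms $T\to\M(\B)$. Let $\theta$ be a late term. Evaluating at $0\in[-1,1]$ and taking $f_k(0)$ maps $\M(\B)$ onto $C_k\rtimes G$. Let $x,y\in K_0^G(C_k)=K_0(C_k\rtimes G)$ be the classes of the images of minimal projections of $M_2$ and $M_3$. By homotopy, they are compatible with the connecting maps. We use centrality in two ways.
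\begin{itemize}
\item[(a)] \emph{Forgetting the action sends $x$ into $2K_0(C_1)$.} Indeed, moving from $0$ to the orbit $\{\pm1\}$, this class is represented by a projection in the quotient $M_2(C_1)$ of $\B$ which almost commutes with $M_2$.
\item[(b)] \emph{If $U$ is an equivariant quotient of $C_1$ and $\theta(M_3)$ vanishes in $U\rtimes G$, then $[1]\in2K_0^G(U)$.} Indeed, $[1]$ is represented by $\frac12\sum_gu_g$, which then almost commutes with a unital copy of $M_2$.
\end{itemize}

Let $R=\Z[\sigma]/(\sigma^2-1)$ be the representation ring of $G$. The flips on $\C^2\otimes\C^2$ and $\C^3\otimes\C^3$ have classes $\pi=3+\sigma$ and $\rho=6+3\sigma$. Tensoring with $M_4$ or $M_9$ does not change $K_0^G$, and the unital inclusion acts as multiplication by $\pi$ or $\rho$. Since $\rho-2\pi=\sigma$ is a unit, $K_0^G(E)=R\oplus R$ has the basis $[1]=(\pi,\rho)$, $z=(1,2)$. The crossed product of a free product is the free product of the crossed products, amalgamated over $C^*(G)$. Thomsen's exact sequence \cite{Th} for finite dimensional amalgams therefore gives
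$$
K_0^G(C*C')=\bigl(K_0^G(C)\oplus K_0^G(C')\bigr)/R\cdot([1],-[1])
$$
for separable unital $G$-algebras $C,C'$.

It follows that $K_0^G(C_k)$ is free on the square-free monomials in $z_1,z_2,\dots$ containing at most one of $z_1,\dots,z_k$. The connecting maps are the inclusions. Hence $x$ and $y$ have degree at most one. For a suitable $k$ we can thus write $x=\sum_{i\leq k}x_i$ and $y=\sum_{i\leq k}y_i$ in $K_0^G(C_k)$, with $x_i=(x_i',x_i'')$ and $y_i=(y_i',y_i'')$ in $K_0^G(E_i)$. As $\theta$ is unital, $2x+3y=(1+\sigma)[1]$, so there are $c_i\in R$ with
\begin{equation}\label{relation}
2x_i+3y_i=c_i(\pi,\rho),\qquad \textstyle\sum_i c_i=1+\sigma.
\end{equation}

Put $J=\{1,\dots,k\}$. For $S\subseteq J$, let $U_S$ be the UHF quotient of $C_1$ with $M_4$ at the places in $S$ and $M_9$ elsewhere. After forgetting the action, the trace of $x$ in $U_S$ is
$$
X(S)=\tfrac14\sum_{i\in S}\dim x_i'+\tfrac19\sum_{i\in J\setminus S}\dim x_i''.
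$$
Define $Y(S)$ likewise. Then $X,Y\geq0$ and $2X+3Y=2$. We also have:
\begin{itemize}
\item[(c)] \emph{If $Y(J)=0$, then all $y_i'\in\pi R$. If $X(\emptyset)=0$, then all $x_i''\in\rho R$.}
\end{itemize}
To see this, consider the quotient $V=(M_4*\cdots*M_4)\otimes M_9^{\otimes\infty}$ of $C_k$. The free product is residually finite dimensional \cite{EL}, so $V$ has a faithful invariant tracial state. The induced faithful trace on $V\rtimes G$ takes the value $Y(J)/2$ on $y$. So if $Y(J)=0$, the projection representing $y$ vanishes there. As $\rho$ is invertible modulo $\pi$, we have $K_0^G(V)/\pi K_0^G(V)=(R/\pi R)^k$, and the image of $y$ is $(y_1',\dots,y_k')$. This proves the first claim. The second follows by interchanging $M_4$ and $M_9$.

By (a), $X(S)\in2\cdot4^{-|S|}\Z[1/3]$. Taking $S=\emptyset$ and $S=\{i\}$ shows that $\sum_i\dim x_i''$ and each $\dim x_i'$ are even. By \eqref{relation}, $4\mid\dim y_i'$. So $Y(J)$ is an integer in $[0,2/3]$, and is therefore $0$. By (c), $y_i'=s_i\pi$ with $s_i\in R$ and $\sum_i\dim s_i=0$. Put
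$$
m_i=\dim(c_i-3s_i),\qquad t_i=\dim y_i''-9\dim s_i.
$$
Since $2x_i'=(c_i-3s_i)\pi\equiv m_i(1+\sigma)$ modulo $2$, each $m_i$ is even. Moreover,
$$
2\dim x_i''+3t_i=9m_i,\qquad \textstyle\sum_im_i=2,\qquad Y(S)=\tfrac19\sum_{i\in J\setminus S}t_i.
$$
Thus the $t_i$ are even and non-negative. Since $\sum_i\dim x_i''=9X(\emptyset)$ is even and non-negative, either $\sum_it_i=2$, or $\sum_it_i=6$ and $X(\emptyset)=0$. In the second case (c) gives $9\mid\dim x_i''$, whence $6\mid t_i$. In both cases exactly one $t_i$ is non-zero, and for that index $Y(\{i\})=0$.

The canonical trace on $U_{\{i\}}\rtimes G$ is faithful, so $\theta(M_3)$ vanishes there. By (b), $[1]=\pi$ is divisible by $2$ in $K_0^G(U_{\{i\}})=R[1/\rho]$. This is false, because modulo $2$ the element $\rho=\sigma$ is invertible and $\pi=1+\sigma\neq0$.
\end{proof}

\end{document}
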